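# Stable and anomalous fluctuations of stochastic heat and wave equations with Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of spatial averages of stochastic heat and wave equations with multiplicative pure-jump Lévy white noise when the solution has infinite variance. For the heat equation in dimension $d\ge3$, the limit is $(1+2/d)$-stable even for standard Poisson noise. In dimension two, finite-variance noise gives a Gaussian limit at an anomalous scale, and $p$-stable noise gives a $p$-stable limit. In every case the averages at distinct times are asymptotically independent. We also prove regular variation of the tail of the solution (of its truncated variance at index 2), with the sharp logarithmic asymptotics of the slowly varying factor.

## 1. Introduction

Let $N$ be a Poisson random measure on $\mathbb R_+\times\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $\mathfrak m=ds\,dy\,\nu(dz)$. Put $\hat N=N-\mathfrak m$ and $L(ds,dy)=\int z\,\hat N(ds,dy,dz)$. We study

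$$u(t,x)=1+\int_0^t\!\!\int_{\mathbb R^d}G(t-s,x-y)\,\sigma(u(s,y))\,L(ds,dy)\tag{1}$$

and, for bounded measurable $\varphi$ with compact support, the averages

$$F_R(t,\varphi)=\int\varphi(x/R)\,(u(t,x)-1)\,dx .$$

The kernel is one of the following.

| equation | $G(t,x)$ | $(\mathsf a,\mathsf b)$ | $p_G$ |
|---|---|---|---|
| heat, $d\ge1$ | $(2\pi t)^{-d/2}e^{-\lvert x\rvert^2/2t}$ | $(d/2,d/2)$ | $1+2/d$ |
| wave, $d=1$ | $\frac12\mathbf 1_{\lvert x\rvert<t}$ | $(1,0)$ | $\infty$ |
| wave, $d=2$ | $\frac1{2\pi}(t^2-\lvert x\rvert^2)^{-1/2}\mathbf 1_{\lvert x\rvert<t}$ | $(2,1)$ | $2$ |

In each case $G(t,x)=t^{-\mathsf b}G(1,t^{-\mathsf a/d}x)$. Hence $\int G(t,x)^qdx=g_qt^{\theta_q-1}$, where $g_q=\int G(1,x)^qdx$ and $\theta_q=1+\mathsf a-\mathsf bq$. The function $G^q$ is locally integrable exactly when $q<p_G$.

### Known results

Huang, Nualart and Viitasaari [9] began the study of $F_R$ for Gaussian noise. For Lévy noise, Balan and Zheng [2, 3] proved quantitative and functional central limit theorems for the wave equation. Li and Milesis [15] weakened the moment assumptions for the quantitative bounds. Balan, Le Gall and Wang [1] and Le Gall and Wang [14] treated the heat equation. All these Lévy results require $d=1$ and finite variance. The scale is $\sqrt R$, and the functional limit is a continuous Gaussian process.

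In dimension $d\ge2$ the solution has infinite variance, however light the noise. The same holds in every dimension for stable noise. I know of no fluctuation theorem for multiplicative noise in either situation. Stable limits have been studied for time-independent potentials when time and volume grow together (see [12] and its references), which is a different regime.

For the heat equation with $\sigma(u)=u$ and positive jumps, Berger, Chong and Lacoin [4] established existence and moment bounds. The best tail bounds are due to Chong and Kevei [7]. They bound $r^p\,\mathbb P(u(t,x)>r)$ above and below, with different unspecified constants $C$, by

- $\exp(C\log r\,\log\log\log r/\log\log r)$ for light-tailed noise, where $p=1+2/d$;
- $\exp(C(\log r)^{1/(1+\theta_p)})$ for noise of tail index $p<1+2/d$.

Such bounds do not imply regular variation, so they do not place $u$ in a domain of attraction.

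### New results

We assume that $\sigma$ is Lipschitz, that $\sigma(1)\ne0$, and that

$$|\sigma(y)|=|y|\,\big(1+O(1/\log|y|)\big),\qquad|y|\to\infty .\tag{2}$$

A constant factor in (2) can be absorbed into $\nu$. The noise satisfies one of two conditions, each of which defines an index $p\in(1,2]$.

**(L) Light noise.** Here $d\ge2$, $p=p_G$, $\nu\neq0$, and $\int(|z|^\rho+|z|^p)\,\nu(dz)<\infty$ for some $\rho\in(1,p)$.

**(H) Heavy noise.** Here $1<p<\min(2,p_G)$ and $r^p\nu(\pm z>r)\to c_\pm$ as $r\to\infty$, with $c_++c_->0$. Also $\int_{|z|\le1}|z|^\zeta\nu(dz)<\infty$ for some $\zeta\in(p,2]$ with $\zeta<p_G$. This includes every $p$-stable noise in this range.

Call the heat equation under (L) the *critical case*; it is the only case with $\theta_p=0$. There, put

$$\Lambda_t(r)=\frac2d\,\frac{\log r\,\log\log\log r}{\log\log r}.$$

In the other cases, with $\theta=\theta_p$, put

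$$\Lambda_t(r)=(1+\theta)\,(t/\theta)^{\theta/(1+\theta)}\,(D\log r)^{1/(1+\theta)} .$$

Here $D=p(c_++c_-)g_p\Gamma(\theta)$ under (H), and $D=\frac1{2\pi}\int z^2\nu(dz)$ for the wave equation under (L).

When $p<2$, the skewness $\chi$ of the limit is fixed by one of two sign conditions.

- **(+)** All jumps are positive and $\sigma(u(t,x))\ge0$ a.s. Put $\chi=1$. With positive jumps, this holds if $\sigma\ge0$. It also holds for the heat equation with $\sigma(u)=u$, because the approximations of Section 2 are then nonnegative by the Feynman–Kac formula.
- **(±)** $\sigma(y)/y\to1$ as $|y|\to\infty$, and the noise is two-sided: $\nu$ charges both half-lines under (L), or $c_+c_->0$ under (H). Put $\chi=0$.

**Theorem A (tails).** For each $t>0$ there is a slowly varying function $\ell_t$ with $\log\ell_t(r)\sim\Lambda_t(r)$ such that

$$\mathbb P(|u(t,x)|>r)=r^{-p}\ell_t(r)\quad\text{if }p<2,\qquad\mathbb E[u(t,x)^2\wedge r^2]=\ell_t(r)\quad\text{if }p=2 .$$

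If $p<2$ and (±) holds, then $\mathbb P(u(t,x)>r)\sim\mathbb P(u(t,x)<-r)$.

Let $\Psi(\xi)=-|\xi|^p(1-i\chi\,\mathrm{sgn}(\xi)\tan\frac{\pi p}2)$, so that $\Psi(\xi)=-\xi^2$ for $p=2$. Let $Z$ be the $p$-stable white noise on $\mathbb R^d$ with $\mathbb Ee^{iZ(\varphi)}=\exp\int\Psi(\varphi(x))\,dx$.

**Theorem B (fluctuations).** Suppose that $p=2$, or that (+) or (±) holds. There are constants

$$A_R(t)=R^{d/p}\exp\Big\{\big(\tfrac1p+o(1)\big)\Lambda_t(R^{d/p})\Big\}$$

such that, in finite-dimensional distributions,

$$\big(F_R(t,\varphi)/A_R(t)\big)_{t>0,\;\varphi}\ \Longrightarrow\ \big(Z_t(\varphi)\big)_{t>0,\;\varphi},$$

where the $Z_t$, $t>0$, are **independent** copies of $Z$.

Here are three examples.

1. For the heat equation with $\sigma(u)=u$ and Poisson noise, the limit is $(1+2/d)$-stable for $d\geq3$ and Gaussian for $d=2$. The scale is
$$R^{d^2/(d+2)}\exp\Big\{\Big(\tfrac{2d^2}{(d+2)^2}+o(1)\Big)\tfrac{\log R\,\log\log\log R}{\log\log R}\Big\}.$$
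Adding negative jumps at any positive rate makes the limit exactly symmetric.
2. For the planar wave equation under (L), the limit is Gaussian at scale $R\exp\{(1+o(1))\sqrt{Dt\log R}\}$.
3. For the wave equation of [3] with $p$-stable noise, the scale is $R^{1/p}\exp\{(c+o(1))\,t^{2/3}(\log R)^{1/3}\}$.

We do not treat $p\le1$, noise with tail exactly of order $r^{-p_G}$, or rates of convergence.

**Method.** High peaks are built by long chains of jumps, as Chong and Kevei observed. We express this as an approximate renewal equation for an Orlicz moment of $u$ (Section 3). Cramér tilting shows that this moment at time $t$ dominates its value at all earlier times (Section 4). That domination gives regular variation (Section 5). It also makes the compensator of $F_R$ asymptotically deterministic (Section 6).

## 2. Preliminaries

Fix an arbitrary horizon $T$. Constants $c,C>0$ may change from line to line. Stochastic convolutions are taken in predictable versions, and $v=\sigma(u)$.

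Under (L), put $\zeta=2$, $\nu_0=0$ and $\nu_1=\nu$. Under (H), fix any $\rho\in(1,p)$ and let $\nu_0,\nu_1$ be the restrictions of $\nu$ to $|z|\le1$ and $|z|>1$. Define $\mathfrak m_i$ and $L_i$ accordingly. Then $m_q:=\int|z|^q\nu_1(dz)$ is finite for $q\in[\rho,p)$.

Put
$$\Phi(y)=(1+|y|^\zeta)^{\rho/\zeta}-1,\qquad\Phi^\circ(y)=\mathrm{sgn}(y)\,\Phi(y).$$
The function $\Phi$ is convex and $C^1$, its derivative is concave on $\mathbb R_+$, and $\rho\Phi(y)\le y\Phi'(y)\le\zeta\Phi(y)$. For $k>0$,

$$(k^\rho\wedge k^\zeta)\Phi(y)\le\Phi(ky)\le(k^\rho\vee k^\zeta)\Phi(y),\qquad c(|y|^\rho\wedge|y|^\zeta)\le\Phi(y)\le|y|^\rho\wedge|y|^\zeta.\tag{3}$$

**Lemma 1.** Let $H$ be predictable with values in a space $L^\zeta(\mu)$, and let $X=\int H\,d\hat N$. Then

$$\text{(a) }\ \mathbb E\Phi(\|X\|)\le C\,\mathbb E\Phi\Big(\big(\textstyle\int\|H\|^\zeta d\mathfrak m\big)^{1/\zeta}\Big),\qquad\text{(b) }\ \mathbb E\Phi(\|X\|)\le C\,\mathbb E\displaystyle\int\Phi(\|H\|)\,d\mathfrak m .$$

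Both bounds also hold with $|\cdot|^\rho$ in place of $\Phi$.

*Proof.* Put $S=\int\|H\|^\zeta d\mathfrak m$. The scalar Burkholder inequality and Fubini's theorem give $\mathbb E\|X\|^\zeta\le C\,\mathbb ES$. Following Lenglart, stop when the integral defining $S$ reaches $k$. This gives $\mathbb E[\|X\|^\zeta\wedge k]\le C\,\mathbb E[S\wedge k]$. The concave functions $\Phi(y^{1/\zeta})$ and $y^{\rho/\zeta}$ are mixtures of the functions $y\wedge k$, which proves (a).

Next, $\mathbb E\|X\|\le2\,\mathbb E\int\|H\|\,d\mathfrak m$. Splitting $H$ at $\|H\|=k$ therefore gives
$$\mathbb P(\|X\|>2k)\le C\,\mathbb E\int(\|H\|/k)^\zeta\wedge(\|H\|/k)\,d\mathfrak m.$$
Integrating against $k^{\rho-1}dk$ proves (b) for $|\cdot|^\rho$. Splitting at $\|H\|=1$ and using (3) proves it for $\Phi$. ∎

Write $*$ for space-time convolution. For $1\le q<p_G$ and $k>0$,

$$\sum_{n\ge2}k^n(G^q)^{*n}(t,x)\le C_{k,q}\,t^{\theta_q}G(t,x)^q,\qquad t\le T.\tag{4}$$

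For the heat kernel this follows from the semigroup property and the beta integral. For the wave kernels, $G^q$ is a multiple of $\mathcal R_{\theta_q}$, where
$$\mathcal R_\alpha=\frac{(t^2-|x|^2)^{(\alpha-d-1)/2}\,\mathbf 1_{|x|<t}}{\pi^{(d-1)/2}\,2^{\alpha-1}\,\Gamma(\frac\alpha2)\,\Gamma(\frac{\alpha+1-d}2)} .$$
Then (4) follows from Riesz's formula $\mathcal R_\alpha*\mathcal R_{\alpha'}=\mathcal R_{\alpha+\alpha'}$, valid for $\alpha,\alpha'>d-1$ [17].

**The solution.** Well-posedness is known in many cases (see [4, 6, 18]). We give a construction that also supplies estimates needed later.

Let $If$ be the stochastic convolution $\int G(t-s,x-y)f(s,y)\,L(ds,dy)$, and split $I=I_0+I_1$. For a measure $\mu$ on $[0,T]\times\mathbb R^d$, let $\|\cdot\|_\mu$ be the norm of $L^\zeta(\mu)$. Let $\mu'$ be the measure with density
$$\mu'(s,y)=\int G(t-s,x-y)^\zeta\,\mu(dt,dx).$$

Under (H), put $\mu^*=\mu+\Theta\mu'+\Theta^2\mu''+\cdots$ with $\Theta\geq1$. Then $(\mu^*)'\le\mu^*/\Theta$, and $(\mu^*)'\le C_\Theta\,\mu'$ by (4). Under (L), put $\mu^*=\mu$.

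Apply Lemma 1(a) to $I_0$ and Lemma 1(b) to $I_1$. For any $\delta>0$ and $\Theta$ large enough,

$$\mathbb E\Phi(\|If\|_{\mu^*})\le\delta\,\mathbb E\Phi(\|f\|_{\mu^*})+C\,\mathbb E\int\Phi\big(\mu'(s,y)^{1/\zeta}zf(s,y)\big)\,d\mathfrak m_1.\tag{5}$$

The same holds for $|\cdot|^\rho$. Fix $\delta$ small in terms of $\mathrm{Lip}(\sigma)$.

Take $\mu$ to be the point mass at $(t,x)$, and put $[f](t,x)=\mathbb E\|f\|_{\mu^*}^\rho$. Then $[f](t,x)\ge\mathbb E|f(t,x)|^\rho$ and

$$[If]\le\delta[f]+C\,G^\rho*[f].\tag{6}$$

So Picard iteration is a contraction for $\sup_{t,x} e^{-\beta t}[f](t,x)$ when $\beta$ is large. Equation (1) thus has a unique solution with $[u]$ bounded, and this is the solution we study. The law of $u(t,x)$ does not depend on $x$. Replacing $\rho$ by $q$ shows that $\sup_{t\le T}\mathbb E|u(t,0)|^q<\infty$ for $q\in[\rho,p)$.

Let $u_n$ solve (1) with $N$ restricted to $\{|y|\le n,\ |z|>1/n\}$. The quantities $[u_n]$ are uniformly bounded. By (6), Lemma 1 and dominated convergence, $e=\limsup_n[u_n-u]$ satisfies $e\le C\,G^\rho*e$. Hence $[u_n-u]\to0$ pointwise.

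Finally, $|v|\le C+\mathrm{Lip}(\sigma)|Iv|$. If $\mathbb E\|v\|^\rho_{\mu^*}<\infty$, we can therefore absorb the $\delta$-term in (5) and get

$$\mathbb E\Phi(\|v\|_\mu/r)\le C\Phi(\|1\|_{\mu^*}/r)+C\,\mathbb E\int\Phi\big(\mu'^{\,1/\zeta}zv/r\big)\,d\mathfrak m_1.\tag{7}$$

## 3. An approximate renewal equation

Put
$$U(t,r)=\mathbb E\Phi(u(t,0)/r),\qquad V(t,r)=\mathbb E\Phi(v(t,0)/r).$$
Define $U^\circ,V^\circ$ in the same way from $\Phi^\circ$. All these functions are set to zero for $t<0$. For $t\in[0,T]$ and $q\in[\rho,p)$, we have $\Phi(1/r)\le U\le C_qr^{-q}$.

A measure $J(ds,dw)$ on $[0,\infty)\times(0,\infty)$ acts by
$$Jf(t,r)=\int f(t-s,r/w)\,J(ds,dw).$$
These operators commute.

Let $K$ be the image of $\mathfrak m_1$, restricted to $\{G>0\}$, under $(s,y,z)\mapsto(s,G(s,y)|z|)$. By scaling, $K=K_0\kappa$. Here $K_0=s^{\mathsf a}ds\,\delta_{s^{-\mathsf b}}(dw)$, and $\kappa(dw)$, placed at $s=0$, is the image of $dy\,\nu_1(dz)$ under $G(1,y)|z|$. We have

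$$\int_w w^qK(ds,dw)=g_qm_q\,s^{\theta_q-1}ds.\tag{8}$$

Write $K_\pm,\kappa_\pm$ for the parts coming from $\pm z>0$. Write $K^{>W},K^{\le W}$ for the restrictions of $K$ to $w>W$ and $w\le W$.

Outside the critical case, $\kappa((w,\infty))\sim c\,w^{-p}$ by dominated convergence. For the planar wave equation under (L), use $\kappa((w,\infty))=\pi\int1\wedge(z/2\pi w)^2\,\nu(dz)$. In the critical case $\mathsf bp=1+\mathsf a$, so $K_0$ itself has a tail of order $w^{-p}$. Thus, in all cases,

$$K\big((0,t)\times(w,\infty)\big)\ge c_t\,w^{-p}\qquad\text{for large }w.\tag{9}$$

**Lemma 2.** There is $c\in(0,1)$ such that, with $K^\flat=s^cK$, the following hold for all large $W$ and all $\eta\in(0,1]$, $t\le T$, $r>0$:

$$U\ge(1-CW^{-c})\,K^{>W}V,\tag{10}$$

$$|U-K^{>W}V|\le C(W^{-c}+\eta)K^{>W}V+C\eta^{-1}\big(\Phi(1/r)+K^{\le W}V+K^\flat V\big).\tag{11}$$

The right side of (11) also bounds $|U^\circ-(K_+^{>W}-K_-^{>W})V^\circ|$.

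*Proof.* Let $f\in\{\Phi,\Phi^\circ\}$ and $\Delta_f(y,w)=f(y+w)-f(y)-f'(y)w$. Concavity of $\Phi'$ gives $|f'(y+x)-f'(y)|\le2\Phi'(|x|)$. Hence $|\Delta_f(y,w)|\le2\Phi(w)$.

We need two inequalities of Brezis–Lieb type:

$$\begin{aligned}|\Delta_f(y,w)-f(w)|&\le7\eta^{\rho-1}\Phi(w)+3\eta^{-2}\Phi(y),\\ |f(y+w)-f(y)|&\le2\eta\,\Phi(y)+4\eta^{-1}\Phi(w).\end{aligned}\tag{12}$$

For the first, if $|y|>\eta|w|$, the left side is at most $3\Phi(w)\le3\eta^{-2}\Phi(y)$. Otherwise write it as $|\Delta_f(w,y)+f'(w)y-f(y)-f'(y)w|$ and use (3). For the second, the left side is at most $2\Phi(w)+|w|\Phi'(|y|)$; distinguish whether $|w|\le\eta|y|$.

Put $H=G(t-s,y)\,z\,v(s,y)/r$. Let $E$ be a deterministic set of small measure $\mathfrak m(E)$.

*Lower bound.* The martingale $M_\tau=1/r+\int_0^\tau H\,d\hat N$ ends at $u(t,0)/r$, so $\mathbb E\Phi(M_{s-})\le U$. By Itô's formula for convex functions [16, Theorem IV.66], $\Phi(M)-\int\Phi'(M_-)\,dM$ is increasing, with jumps $\Delta_\Phi(M_-,\Delta M)$. After localization this gives $U\ge\mathbb E\int_E\Delta_\Phi(M_{s-},H)\,d\mathfrak m$. Apply (12) with $\eta=\mathfrak m(E)^{1/3}$:

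$$U\ge\big(1-C\,\mathfrak m(E)^{(\rho-1)/3}\big)\,\mathbb E\int_E\Phi(H)\,d\mathfrak m.\tag{13}$$

Now let $E$ be the set where $G(t-s,y)|z|>W$ and $z$ is in the range of $\nu_1$. Then $\mathfrak m(E)\le C/W$ by (8), and (10) follows.

*Two-sided bound.* Let $M^E_\tau=\int_0^\tau\mathbf 1_EH\,d\hat N$, a process of finite variation. Then
$$\mathbb Ef(M^E_t)=\mathbb E\int_E\Delta_f(M^E_{s-},H)\,d\mathfrak m,\qquad\mathbb E\Phi(M^E_\tau)\le2K^{>W}V.$$
The same use of (12) gives
$$\Big|\mathbb Ef(M_t^E)-\mathbb E\int_Ef(H)\,d\mathfrak m\Big|\le CW^{-c}K^{>W}V.$$

By the second inequality in (12), it remains to bound $\mathbb E\Phi(M_t-M_t^E)$. The constant contributes $C\Phi(1/r)$. The remaining $\nu_1$-jumps contribute $CK^{\le W}V$, by Lemma 1(b).

For the $\nu_0$-jumps, use Lemma 1(a) and then (7) with $\mu=G(t-s,y)^\zeta ds\,dy$. By (4), $\mu'\le C(t-s)^{\theta_\zeta}\mu$. Hence

$$\mathbb E\Phi(I_0v(t,0)/r)\le Ct^c\,\Phi(1/r)+CK^\flat V.\tag{14}$$

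This completes the proof. ∎

**Lemma 3.** We have $V\asymp U$ on $[0,T]\times(0,\infty)$. For $t$ in a compact subset of $(0,T]$ and large $r$,
$$U\ge cr^{-p},\qquad|V-U|\le CU/\log\log r.$$
Under (±), the last bound also holds for $|V^\circ-U^\circ|$.

*Proof.* Separate $|u|\le Y$ from $|u|>Y$. By (2), for large $Y$,

$$|V-U|\le CU/\log Y+C\Phi(Y/r).\tag{15}$$

Under (±) the same bound holds for $|V^\circ-U^\circ|$. In particular $V\le CU$ and $U\le2V+C\Phi(1/r)$.

Suppose that $V\ge c\Phi(1/r)$ for all $t\le t_1$ and $r>0$. Then (9) and (10) give, on compact subsets of $(0,t_1]$ and for large $r$,

$$U\ge cr^{-\zeta}\int_W^rw^{\zeta-1-p}dw\ge c\max(r^{-p},\,r^{-\zeta}\log r).\tag{16}$$

The supposition holds for small $t_1$. Indeed $\sigma(1)\ne0$, and $u(t,0)\to1$ in probability as $t\to0$ by (14) and Lemma 1(b). Hence $r^\zeta V\to\infty$ uniformly on $[t_1/4,t_1/2]$.

For $t\in[t_1,T]$, apply (13) with $E=[t_1/4,t_1/2]\times\{|y|<\varepsilon\}\times E'$. Here $\varepsilon$ is small and $E'\subset\mathbb R\setminus\{0\}$ is compact with $\nu(E')>0$. Since $G(t-s,y)|z|\ge c$ on $E$, we get $r^\zeta U\to\infty$ uniformly on $[t_1,T]$. The same then holds for $r^\zeta V$.

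By (3), the supposition holds with $t_1=T$. This gives $V\asymp U$ and (16). Finally, take $Y=(\log r)^{1/3}$ in (15). ∎

## 4. Growth in time

For $q\in[\rho,p)$ put
$$\gamma=p-q,\qquad\Xi(q)=g_qm_q\Gamma(\theta_q),\qquad\beta_q=\Xi(q)^{1/\theta_q}.$$
By (8), $\int e^{-ks}w^qK(ds,dw)=(\beta_q/k)^{\theta_q}$.

As $q\uparrow p$, exactly one factor of $\Xi$ diverges, and $\Xi(q)\sim D/\gamma$. In the critical case $D$ means $2g_pm_p/d$. Consequently

$$\theta_q\log\beta_q\to\infty,\qquad1/\gamma\le\beta_q^C.\tag{17}$$

**Proposition 4.**

(i) As $q\uparrow p$, $U(t,r)\le r^{-q}e^{(t+o(1))\beta_q}$, uniformly in $t\le T$ and $r>0$.

(ii) Let $0<t_1<t_2\le T$. There is $q=q(r)\to p$ such that $U(t,r)\ge r^{-q}e^{t_1\beta_q}$ for all $t\in[t_2,T]$ and all large $r$.

*Proof.* Write $\beta=\beta_q$ and take $W=\beta^{\theta_\rho/2}$. The measure $Q=e^{-\beta s}w^qK$ is a probability. Under $Q$, the variable $s$ has a gamma law with mean $\theta_q/\beta$ and variance $\theta_q/\beta^2$. Moreover,

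$$Q(w\le W)\le W^{q-\rho}\,\Xi(\rho)\beta^{-\theta_\rho}\le C\beta^{-c},\qquad E_Q[s^c]\le C\beta^{-c}.\tag{18}$$

*(i)* Fix $\delta>0$. The quantity $S=\sup_{t\le T,\,r>0}e^{-(1+\delta)\beta t}r^qU$ is finite. By (15) with $Y=\beta$, the corresponding supremum for $V$ is at most $(1+C/\log\beta)S+C\beta^2$.

Use (11) with $\eta=1/\log\beta$, together with (18):
$$S\le\big((1+\delta)^{-\theta_q}+C/\log\beta\big)S+C\beta^2.$$
By (17), the coefficient of $S$ is eventually at most $1-1/\log\beta$. Hence $S\le C\beta^3$, which proves (i).

*(ii)* Put $X=\log w-\mathsf b\log\beta$. Then $E_Qe^{\pm\gamma X/2}=\Xi(q\pm\gamma/2)/\Xi(q)$ is bounded, so $E_Q(\gamma X)^2\le C$.

The mean $\lambda_q=E_Q\log w=\mathsf b\log\beta+\Xi'(q)/\Xi(q)$ is continuous in $q$ and satisfies $\gamma\lambda_q=o(\beta)$. It is positive near $p$, because $\Xi$ is log-convex and diverges at $p$.

Put $\delta=(t_2-t_1)/5$ and $\tau=t_1+3\delta$. By the intermediate value theorem, we can choose $q=q(r)\to p$ with
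$$\log r=(\tau\beta/\theta_q)\,\lambda_q+\delta\beta/\gamma .$$
Let $n=\lfloor\tau\beta/\theta_q\rfloor$. By (17), $n=o(\beta\log\beta)$.

Let $(s_i,w_i)_{i\le n}$ be independent with law $Q(\,\cdot\mid w>W)$, and put $r_n=r/\prod w_i$. By (18), the conditioning at most doubles variances and changes means by at most $C\beta^{-c}$ standard deviations. Chebyshev's inequality therefore shows that the event
$$\mathcal E=\Big\{\big|\textstyle\sum s_i-\tau\big|\le\delta,\quad\tfrac12\delta\beta\le\gamma\log r_n\le\tfrac32\delta\beta\Big\}$$
has probability tending to one.

On $\mathcal E$, every intermediate time $t-s_1-\dots-s_k$ is at least $\delta$. Every intermediate level $r/(w_1\cdots w_k)$ is at least $e^{\delta\beta/2}$. We can thus iterate (10) and Lemma 3 $n$ times, losing a factor $1-C/\log\beta$ at each step:

$$U(t,r)\ge c\Big(1-\frac C{\log\beta}\Big)^nE\Big[\mathbf 1_{\mathcal E}\,e^{\beta\sum s_i}\,(r_n/r)^q\,r_n^{-p}\Big]\ge r^{-q}e^{(\tau-5\delta/2-o(1))\beta}.$$

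Since $\tau-5\delta/2>t_1$, this proves (ii). ∎

Call $J$ *tame* if $\int_{s\le T}w^qJ\le C(p-q)^{-C}$ for all $q\in[\rho,p)$. The identity, $K_0$ and $\kappa$ are tame, and so are sums and products of tame measures.

**Corollary 5.** Let $J,J'$ be tame and let $\varepsilon,M>0$. As $r\to\infty$, uniformly in $t\in[\varepsilon,T]$ and $t'\in[t-\varepsilon/2,t]$,

$$\int_{\{s\ge\varepsilon\}\cup\{r/w\le M\}}J'U(t-s,r/w)\,J(ds,dw)+\int_{s\le T}\Phi(w/r)\,J(ds,dw)=o\big(U(t',r)\big).\tag{19}$$

Moreover, locally uniformly in $t>0$,

$$\log(r^pU)\sim\Lambda_t(r),\qquad\log(r^pJU)\le(1+o(1))\Lambda_t(r).\tag{20}$$

*Proof.* It suffices to prove (19) for $t$ in an interval $[t_*,t_*+\varepsilon/8]$. Take $q$ from Proposition 4(ii), with $t_1=t_*-3\varepsilon/4$ and $t_2=t_*-\varepsilon/2$. Then $U(t',r)\geq r^{-q}e^{t_1\beta_q}$.

By (i) and (17), the part $s\ge\varepsilon$ is at most $r^{-q}e^{(t_1-\varepsilon/8+o(1))\beta_q}$. For $r'\le M$ we have $J'U(\cdot,r')\le Cr'^{-\rho}\le C_Mr'^{-q}$. Also $\Phi(w/r)\le(w/r)^q$. So the other terms are at most $C_M\gamma^{-C}r^{-q}$. This proves (19).

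Proposition 4 also gives (20) with $\inf_q\{t\beta_q+\gamma\lambda\}$ in place of $\Lambda_t(r)$, where $\lambda=\log r$. It remains to evaluate this infimum.

If $\theta_p>0$, then $\beta_q\sim(D/\gamma)^{1/\theta_p}$, and minimizing gives $\Lambda_t(r)$.

In the critical case, $\log\beta_q\sim\frac2{d\gamma}\log\frac1\gamma$. Put $\gamma_k=k\log\log\lambda/\log\lambda$. If $\gamma=\gamma_k$ with $k>2/d$, then $\beta_q\le\lambda^{1-c}$. If $\gamma\le\gamma_k$ with $k<2/d$, then $\beta_q\ge\lambda$. So the infimum is again asymptotic to $\Lambda_t(r)$. ∎

## 5. Regular variation

In this section, asymptotic relations hold as $r\to\infty$, uniformly for $t$ in compact subsets of $(0,T]$. By (19), such relations can be used under a tame operator, at the cost of an error $o(U)$.

**Proposition 6.** For every $k>0$, $U(t,r/k)\sim k^pU(t,r)$. If $p<2$ and (±) holds, then $U^\circ=o(U)$.

*Proof.* By (11) and Lemma 3, $U\le C\Phi(1/r)+CKU$ everywhere. By (19), it follows that $U=O(KU)$, that $KV\sim KU$, and that $K^\flat U=o(KU)$. We will show in each case that

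$$K^{\le W}U=o(KU)\qquad\text{for fixed }W.\tag{21}$$

Letting $W\to\infty$ and $\eta\to0$ in Lemma 2 then gives

$$U\sim KU,\qquad\text{and under (±)}\quad U^\circ=(K_+-K_-)U^\circ+o(U).\tag{22}$$

Let $\omega\in[0,1]$ be the supremum, over compact subsets of $(0,T]$, of $\limsup_r\sup_t|U^\circ|/U$. The second assertion says that $\omega=0$.

**Case $\theta=\theta_p>0$.** Put $\Phi_1(y)=\int\Phi(wy)\,\kappa(dw)$, so that $\kappa U=\mathbb E\Phi_1(u/r)$. We have $\Phi_1(y)\asymp|y|^\rho$ for $|y|\ge1$. As $y\to0$, the tail of $\kappa$ gives $\Phi_1(y)\sim c|y|^p$ if $p<2$, and $\Phi_1(y)\sim cy^2\log(1/|y|)$ if $p=2$. Hence

$$\Phi_1(ky)\le Ck^p\Phi_1(y)\quad(k\ge1),\qquad|\Phi_1(ky)-k^p\Phi_1(y)|\le\delta\,\Phi_1(y)+C_{k,\delta}\Phi(y).\tag{23}$$

We claim that $K_0U=o(KU)$. We have $K_0U\le CK_0^2\kappa U+o(U)$. By (19), in $K_0^2$ we may restrict the total time $s=s_1+s_2$ to $s\le\varepsilon<1$. By (23), the restricted integral is at most
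$$C\int_0^\varepsilon\kappa U(t-s,s^{\mathsf b}r)\,s^{\mathsf bp}\int_0^s\big(s_1(s-s_1)\big)^{\theta-1}ds_1\,ds\le C\varepsilon^\theta KU .$$
The last step uses $\mathsf bp+2\theta-1=\mathsf a+\theta$. This proves the claim.

By (3), $K^{\le W}U\le C_WK_0U$, so (21) holds. By (23),
$$|KU(t,r/k)-k^pKU(t,r)|\le\delta\,KU+C_{k,\delta}K_0U.$$
This proves regular variation.

Now assume (H) and (±), and put $\chi_0=(c_+-c_-)/(c_++c_-)$. As $y\to0$,
$$\int\Phi(wy)\,(\kappa_+-\kappa_-)(dw)=(\chi_0+o(1))\Phi_1(y).$$
The same argument then gives $U^\circ=\chi_0KU^\circ+o(U)$. Thus $\omega\le|\chi_0|\omega$, and $\omega=0$.

**Critical case.** By (3), $\kappa U\ge cU$, so $K_0U\le CKU$. The part $s\le\varepsilon$ of $K^{\le W}U$ is at most $K_0U\int_{w\le W\varepsilon^{\mathsf b}}w^\rho\kappa(dw)$ for small $\varepsilon$. Together with (19), this proves (21). Hence $U\sim KU\sim K^2U$.

Put $h(t,\lambda)=e^{p\lambda}U(t,e^\lambda)$ and $l(s)=\mathsf b\log(1/s)$. We must show that $h(t,\lambda+x)\sim h(t,\lambda)$ for fixed $x$.

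In these coordinates, $\kappa$ acts as convolution in $\lambda$ with a finite measure $\pi$, the image of $w^p\kappa(dw)$ under $\log$. The operator $K_0$ acts as $h\mapsto\int_0^th(t-s,\lambda-l(s))\,ds/s$. Define
$$\bar h=\pi*\pi*h,\qquad j(t,\lambda)=\int_0^t\bar h(t-s,\lambda-2l(s))\frac{ds}s,\qquad f^\uparrow(t,\lambda)=\int_{-\infty}^\lambda f(t,x)\,dx .$$
The map $h\mapsto j$ corresponds to a tame measure. By (3), shifting $\lambda$ by $x$ changes each of $h,\bar h,j,j^\uparrow$ by a factor at most $e^{|x|}$.

In $K_0^2$, substitute $s_1=sy$, $s_2=s(1-y)$ and $x=l(y(1-y))$. This gives
$$K^2h(t,\lambda)=\frac2{\mathsf b}\int_{\mathsf b\log4}^\infty\frac{j(t,\lambda-x)}{\sqrt{1-4e^{-x/\mathsf b}}}\,dx .$$
The weight is locally integrable and tends to one. Therefore, for large $\lambda$ and any $\delta>0$,

$$h\asymp j^\uparrow,\qquad|h-(2/\mathsf b)j^\uparrow|\le\delta j^\uparrow+C_\delta\,j+o(h).\tag{24}$$

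Since $j^\uparrow(t,\lambda+x)-j^\uparrow(t,\lambda)=O(j)$ for fixed $x$, it suffices to prove $j=o(h)$.

*Step 1: $h$ is almost increasing.* The function $j^\uparrow$ increases in $\lambda$. Also $h\asymp e^{(p-\rho)\lambda}$ when $\lambda$ is bounded above. So, for $t$ in a compact subset of $(0,T]$,
$$h(t,\lambda')\le Ch(t,\lambda)\qquad\text{for all }\lambda'\le\lambda .$$
With (3), this gives $h(t,\lambda-\log w)\le C(1\vee w^{\rho-p})\,h(t,\lambda)$. This bound is integrable against $w^p\kappa(dw)$. Hence $\bar h\asymp h$ for all $\lambda$.

*Step 2: $h$ grows at most linearly.* Fix $M$ and let $0\le x\le M$. Choose $\varepsilon$ small, with $l(\varepsilon)\ge M$. In $j(t,\lambda+x)$, the part $s\ge\varepsilon$ is $o(h(t,\lambda))$ by (19). For $s<\varepsilon$, Step 1 gives
$$\bar h(t-s,\lambda+x-2l(s))\le Ch(t-s,\lambda-l(s)).$$
So for large $\lambda$,
$$j(t,\lambda+x)\le CK_0h(t,\lambda)+o(h(t,\lambda))\le Ch(t,\lambda),$$
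with $C$ independent of $M$. Integrating in $x$ and using (24), we get $h(t,\lambda+x)\le C(1+x)\,h(t,\lambda)$.

*Step 3: conclusion.* By Step 2, for large $\lambda$,
$$h^\uparrow(t,\lambda)\ge\int_0^Mh(t,\lambda-x)\,dx\ge c\log(1+M)\,h(t,\lambda).$$
Since $M$ is arbitrary, $h=o(h^\uparrow)$, and so $\bar h=o(\bar h^\uparrow)$. Insert this in the definition of $j$ and use (19). We obtain $j=o(j^\uparrow)+o(h)=o(h)$. This proves regular variation.

Under (±), both $\kappa_+$ and $\kappa_-$ have positive densities near $0$. Therefore
$$\chi_1=\frac{\int w^p\,|\kappa_+-\kappa_-|(dw)}{\int w^p\,\kappa(dw)}<1 .$$
Regular variation and the domination in Step 1 give $|\kappa_+-\kappa_-|U=(\chi_1+o(1))\kappa U$. By (22), $|U^\circ|\le K_0|\kappa_+-\kappa_-|\,|U^\circ|+o(U)$. Thus $\omega\le\chi_1\omega$, and $\omega=0$. ∎

**Lemma 7.** Let $\Pi$ be a measure on $\mathbb R\setminus\{0\}$ such that $n(r)=\int\Phi(y/r)\,\Pi(dy)$ is regularly varying with index $-p$. Then $\Pi(|y|>r)\sim c\,n(r)$ if $p<2$, and $\int(y^2\wedge r^2)\,\Pi(dy)\sim c\,r^2n(r)$ if $p=2$. The constant $c>0$ depends only on $p,\rho,\zeta$.

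*Proof.* Put $P(x)=\int(|y|^\zeta\wedge x)\,\Pi(dy)$ and $k=1-\rho/\zeta$. Then
$$r^\rho n(r)=\frac\rho\zeta\int_0^\infty(r^\zeta+x)^{-k}\,dP(x).$$
Karamata's Tauberian theorem [5, Theorem 1.7.4] states that if $\int(X+x)^{-k}dP(x)$ is regularly varying in $X$ with index in $[-k,0)$, then it is asymptotic to a constant times $X^{-k}P(X)$. Hence $P(r^\zeta)\sim c\,r^\zeta n(r)$, which is the claim for $p=2$. For $p<2$ we have $p<\zeta$, and the monotone density theorem [5, Theorem 1.7.2] gives the claim. ∎

**Proof of Theorem A.** Apply Lemma 7 to the law of $u(t,0)$, and use Proposition 6 and (20). Under (±), apply it also to the restrictions of this law to the two half-lines. For these, $n=(U\pm U^\circ)/2\sim U/2$. ∎

## 6. Proof of Theorem B

### Step 1: the normalization

Put $g(s)=\int G(s,x)\,dx$, which equals $1$ for the heat kernel and $s$ for the wave kernels. Let $\Pi_t$ be the image of $\mathbf 1_{s<t}\,ds\,\nu_1(dz)\,d\mathbb P$ under $g(s)\,z\,v(t-s,0)$, with the origin removed. Let $J$ be the image of $ds\,\nu_1(dz)$ under $(s,g(s)|z|)$. This measure is tame, and
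$$n_t(r):=\int\Phi(y/r)\,\Pi_t(dy)=JV(t,r)\ge c_\varepsilon\inf_{t'\in[t-\varepsilon/2,\,t]}U(t',r).$$

By (19), the part of $JV$ with $s\ge\varepsilon$ or $r/w\le M$ is $o(n_t(r))$. In particular, for every $c>0$,

$$(s^cJ)V(t,r)=o(n_t(r)).\tag{25}$$

It also follows, by Proposition 6 and Lemma 3, that $n_t$ is regularly varying with index $-p$. If $p<2$ and (±) holds, then in the same way $\int\Phi^\circ(y/r)\,\Pi_t(dy)=o(n_t(r))$. Under (+), $\Pi_t$ is carried by $(0,\infty)$.

By Lemma 7, $\Pi_t$ satisfies the classical domain of attraction conditions [8, XVII.5]. For $p<2$ its tails are regularly varying and balanced, and for $p=2$ its truncated second moment is slowly varying. Thus, for a constant $c_0>0$,

$$\frac1{n_t(r)}\int\big(e^{i\xi y/r}-1-i\xi y/r\big)\,\Pi_t(dy)\longrightarrow c_0\Psi(\xi).\tag{26}$$

Define $A=A_R(t)$ by $c_0R^dn_t(A)=1$. By (20), $\log(r^pn_t(r))\sim\Lambda_t(r)$. So $A$ has the form stated in the theorem.

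### Step 2: reduction to a short time interval

By the stochastic Fubini theorem,
$$F_R(t,\varphi)=\int_0^t\!\!\int\varphi_R(t-s,y)\,v(s,y)\,L(ds,dy),\qquad\varphi_R(s,y)=\int G(s,x-y)\varphi(x/R)\,dx .$$
Let $B$ be a ball of radius $CR$ that contains the support of $\varphi(\cdot/R)$. Then $|\varphi_R(s,y)|\le Cg(s)e^{-\mathrm{dist}(y,B)}$.

Under (H), let $\mu$ have density $\mathbf 1_{s<t}\,g(t-s)^\zeta e^{-\mathrm{dist}(y,B)}$. Then $\mu'\le C(t-s)^{\theta_\zeta}\mu$, so $\mu^*\le C\mu$. For a fine lattice $(x_i)$,
$$\mu\le C\sum_ie^{-\mathrm{dist}(x_i,B)}\,(\delta_{(t+1,x_i)})'.$$
Section 2 therefore gives $\mathbb E\|v\|^\rho_{\mu^*}<\infty$ and $\mathbb E\|\sigma(u_n)-v\|_\mu^\rho\to0$. By (7), (25) and $\zeta>p$,

$$\mathbb E\Phi(\|v\|_\mu/A)\le C\Phi(R^{d/\zeta}/A)+CR^d(s^cJ)V(t,A)\longrightarrow0.\tag{27}$$

By Lemma 1(a), the $L_0$-part of $F_R/A$ tends to zero in probability.

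The function $e_R(s,y)=\varphi_R(s,y)/g(s)-\varphi(y/R)$ is bounded. By continuity of translations in $L^1$, $\sup_{s\le T}\int|e_R(s,y)|\,dy=o(R^d)$. Also $\Phi(e_Rx)\le C|e_R|\Phi(x)$. By Lemma 1(b), the contribution of $e_R$ has $\Phi$-moment $o(R^d)\,n_t(A)=o(1)$.

Similarly, (25) shows that times before $t-\varepsilon$ are negligible. So for any fixed $\varepsilon\in(0,t)$,

$$\frac{F_R(t,\varphi)}A=\int H_R\,dL_1+o_{\mathbb P}(1),\qquad H_R(s,y)=\mathbf 1_{(t-\varepsilon,t]}(s)\,\frac{\varphi(y/R)\,g(t-s)\,v(s,y)}A.\tag{28}$$

### Step 3: concentration

**Lemma 8.** Let $f_R(s,x,\cdot)$ be deterministic real functions that vanish at $0$ and have Lipschitz constant at most $Cg(t-s)/A$. Put $Y=\int_0^t\int_Bf_R(s,x,v(s,x))\,dx\,ds$. Then $\mathbb E\Phi(Y-\mathbb EY)\to0$ as $R\to\infty$.

*Proof.* Our estimate will depend only on the Lipschitz constant, so by truncation we may assume that $f_R$ is bounded. Let $Y_n$ be defined like $Y$, with $v_n=\sigma(u_n)$ in place of $v$.

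The noise driving $u_n$ has finitely many atoms and a bounded drift. By (4) with $q=1$, Picard iteration converges pointwise for every finite configuration of atoms. Thus $u_n$ and $Y_n$ are functions of the configuration.

Let $D_\xi$ denote the change caused by adding an atom $\xi=(s,y,z)$. The Poisson martingale representation [13] states that the square-integrable functional $Y_n$ satisfies
$$Y_n-\mathbb EY_n=\int\mathbb E[D_\xi Y_n\mid\mathcal F_{s-}]\,\hat N(d\xi).$$

The field $D_\xi u_n$ is the pointwise limit of the iterates $D^0=0$,
$$D^{k+1}=zv_n(s,y)\,G_\xi+I\big(\sigma(u_n+D^k)-\sigma(u_n)\big).$$
Here $G_\xi=G(\cdot-s,\cdot-y)$, and $I$ uses the truncated noise after time $s$.

Condition on $\mathcal F_{s-}$. By (4), $[G_\xi]\le CG_\xi^\rho$. So (6) gives, uniformly in $n$,
$$[D^{k+1}]\le C|zv_n(s,y)|^\rho G_\xi^\rho+\tfrac12[D^k]+C\,G^\rho*[D^k].$$
By induction, $[D^k]\le|zv_n(s,y)|^\rho\sum_{i\ge1}(2C)^i(G^\rho)^{*i}(\cdot-s,\cdot-y)$. Now (4) and Fatou's lemma yield
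$$\mathbb E\big[|D_\xi u_n|\bigm|\mathcal F_{s-}\big]\le C|zv_n(s,y)|\,G_\xi .$$
This is a conditional form of the key derivative estimate of [3].

Since $g$ is nondecreasing, it follows that
$$\big|\mathbb E[D_\xi Y_n\mid\mathcal F_{s-}]\big|\le C\,b(s,y)\,\frac{g(t-s)|zv_n(s,y)|}A,\qquad b(s,y)=\int_0^{t-s}\!\!\int_BG(s',x-y)\,dx\,ds'.$$
We have $b\le Ce^{-\mathrm{dist}(y,B)}$ and $\int b\,dy\le C(t-s)R^d$.

Apply Lemma 1(a) to the $\nu_0$-jumps and Lemma 1(b) to the $\nu_1$-jumps, and let $n\to\infty$:
$$\mathbb E\Phi(Y-\mathbb EY)\le C\,\mathbb E\Phi(\|v\|_\mu/A)+CR^d\,(sJ)V(t,A).$$
The first term is absent under (L). Both terms tend to zero, by (27) and (25). ∎

Put $\psi(y)=\int(e^{iyz}-1-iyz)\,\nu_1(dz)$. We claim that

$$\iint\psi(H_R)\,ds\,dy\longrightarrow\int\Psi(\varphi(x))\,dx\qquad\text{in probability.}\tag{29}$$

Since $|e^{iy}-1-iy|\le C\Phi(y)$, the expectations converge by (25), (26) and bounded convergence.

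Remove the jumps $|z|\le\delta<1$ from $\psi$. By (3), this changes the left side of (29) in $L^1$ by at most
$$C\,R^dn_t(A)\int_{|z|\le\delta}|z|^\rho\,\nu_1(dz),$$
which tends to zero with $\delta$, uniformly in $R$. What remains of $\psi$ is Lipschitz. Lemma 8, applied to its real and imaginary parts, proves (29).

### Step 4: characteristic functions

Take distinct times $t_1,\dots,t_k>0$ and test functions $\varphi_1,\dots,\varphi_k$. Choose $\varepsilon$ so that the intervals $(t_j-\varepsilon,t_j]$ are disjoint. Let $H$ be the sum of the corresponding integrands in (28), and put
$$X_\tau=\int_0^\tau\!\!\int H\,dL_1,\qquad Y_\tau=\int_0^\tau\!\!\int\psi(H)\,dy\,ds .$$
The supports of the integrands are disjoint, so (29) gives $Y_T\to y_\infty:=\sum_j\int\Psi(\varphi_j)\,dx$ in probability.

We finish with the exponential martingale argument of [11, Chapter VIII]. The process $\exp(iX_\tau-Y_\tau)$ is a local martingale with modulus $e^{-\mathrm{Re}\,Y_\tau}$, and $-\mathrm{Re}\,Y$ is continuous and nondecreasing. Stop it when $-\mathrm{Re}\,Y$ reaches $1-\mathrm{Re}\,y_\infty$. The stopped process is a bounded martingale with mean one, and the probability of stopping by time $T$ tends to zero. Hence $\mathbb Ee^{iX_T}\to e^{y_\infty}$.

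By (28),
$$\mathbb E\exp\Big(i\sum_j\frac{F_R(t_j,\varphi_j)}{A_R(t_j)}\Big)\longrightarrow\prod_j\exp\int\Psi(\varphi_j(x))\,dx .$$
Since $F_R$ is linear in $\varphi$, the Cramér–Wold device [10] completes the proof of Theorem B. ∎
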